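\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{sp}

\begin{document}
\title{On the tame--wild dichotomy for $C^*$-algebras generated by isometries and by group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the universal $C^*$-algebra $C^*(P,\omega)$ of twisted isometric representations of a monoid $P$ generating a countable group $G$, and the full crossed product $C(X)\rtimes\Gamma$. We attach to $P$ a combinatorial invariant $\nu(P)$ and show that $C^*(P,\omega)$ is $*$-wild if $\nu(P)\ge2$, and that it is nuclear if and only if $\nu(P)\le1$ and $G$ is amenable. In the second part we show that for every action of a hyperbolic group on a compact metrizable space, $C(X)\rtimes\Gamma$ is either nuclear or $*$-wild. In the $*$-wild case the representations generate every properly infinite von Neumann algebra with separable predual. Hence such a crossed product is exact, or QWEP, only if the action is amenable.
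\end{abstract}

\section*{Introduction}
How complicated are the representations of a $C^*$-algebra given by generators and relations? Two answers occur repeatedly, see \cite{OS}. In case (a) the algebra is nuclear, and all its representations generate injective von Neumann algebras. In case (b) it is $*$-wild, that is, its representation theory contains that of the free group $\mathcal F_2$. J{\o}rgensen, Proskurin and Samo\u\i{}lenko \cite{JPS} met both cases for pairs of isometries. The relation $s_1^*s_2=qs_2s_1^*$, $|q|<1$, defines the Cuntz--Toeplitz algebra; see \cite{Kuz} for the Fock representation of the $q$-commutation relations. The relation $s_2s_1=qs_1s_2$, $|q|=1$, defines a $*$-wild algebra $\mathcal A_2^q$. They also showed that (b) excludes (a).

For finite-dimensional algebras, Drozd's theorem \cite{Dro} says that there is nothing between tame and wild. For $C^*$-algebras no such statement holds without restriction: $C^*_r(\mathcal F_2)$ belongs neither to (a) nor to (b), see Proposition \ref{cons}. In this paper we prove the dichotomy for two large classes of universal $C^*$-algebras.

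The first class contains $\mathcal A_2^q$. Let $P$ be a submonoid generating a countable group $G$, and let $\omega$ be a normalized $\mathbb T$-valued $2$-cocycle on $G$. Denote by $C^*(P,\omega)$ the universal $C^*$-algebra generated by isometries $v_p$, $p\in P$, with
\[
v_e=1,\qquad v_pv_q=\omega(p,q)v_{pq}.
\]
For trivial $\omega$ these algebras were studied by Murphy. They are nuclear for positive cones of totally ordered abelian groups \cite{Mur1}, but not for $\mathbb N^2$ \cite{Mur2}, and Weber \cite{Web} showed that $\mathcal A_2^q$ is not exact. Later work has mostly imposed commuting range projections, see \cite{RV,LS}, or asked when they commute automatically \cite{AT}. We are not aware of an earlier criterion for nuclearity.

Consider the pairs $(p,qP)$, $p,q\in P$, such that neither of $pP$, $qP$ contains the other. Identify $(p,qP)$ with $(xp,xqP)$ for all $x\in P$, and let $\nu(P)$ be the number of the resulting classes. In Section \ref{S1} we prove that $C^*(P,\omega)$ is $*$-wild if $\nu(P)\ge2$, and that it is nuclear if and only if $\nu(P)\le1$ and $G$ is amenable. The threshold comes from two familiar facts: two projections are tame \cite{Hal}, while a projection together with two orthogonal projections is $*$-wild \cite{OS}.

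The second class consists of the full crossed products $C(X)\rtimes\Gamma$. In Sec.\ \ref{S21} we show, for any countable group $\Gamma$, that the crossed product is $*$-wild as soon as the orbits contain a non-hyperfinite measurable forest. The proof uses Tserunyan's ergodic hyperfinite subgraphs \cite{Tse} and Haagerup's kernels on trees \cite{Haa}. In Sec.\ \ref{S22} we deduce that $C(X)\rtimes\Gamma$ is nuclear or $*$-wild for every action of a hyperbolic group, and more generally of any group having a homomorphism with amenable kernel into a finite product of hyperbolic groups. For these groups this strengthens Matsumura's theorem \cite{Mat} that the action is amenable if the full and reduced crossed products coincide. The forest is supplied by a measurable Tits alternative. In the measure-preserving case this is due to Bowen \cite{Bow}; see \cite{CTT} for forests in nonsingular graphs. Our actions need not have an invariant measure, so we prove the version we need, using Furstenberg's argument on atoms of stationary measures \cite{Fur}.

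We do not decide the dichotomy for actions of arbitrary groups. For $X$ a point it would require $C^*(\Gamma)$ to be $*$-wild for every non-amenable $\Gamma$; compare the questions in \cite{Tho}.

\section{The $C^*$-algebra $C^*(P,\omega)$}\label{S1}
\subsection{$*$-wild algebras}
All Hilbert spaces are separable, and representations are unital. Put $\mathcal B=C^*(\mathcal F_2)$, with generators $u_1,u_2$. Let $E$ be a Hilbert $\mathcal B$-module with a unital homomorphism $\mathcal A\to\mathcal L(E)$. Every representation $\kappa$ of $\mathcal B$ on $\mathcal K$ induces a representation $\pi_\kappa$ of $\mathcal A$ on $E\otimes_\kappa\mathcal K$.

\begin{definition}\upshape
A separable unital $C^*$-algebra $\mathcal A$ is \emph{$*$-wild} if there is such a module $E$, countably generated and containing a vector $\xi_0$ with $\langle\xi_0,\xi_0\rangle=1$, for which
\begin{equation}\label{full}
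\pi_\kappa(\mathcal A)'=1\otimes\kappa(\mathcal B)'\quad\text{for all }\kappa.
\end{equation}
\end{definition}

Applying (\ref{full}) to $\kappa_1\oplus\kappa_2$, one sees that it says that the functor $\kappa\mapsto\pi_\kappa$ is full. The functor is faithful because of $\xi_0$. An algebra with a $*$-wild quotient is $*$-wild.

\begin{remark}
The definition in \cite{JPS} is the special case where $E=\mathcal H\otimes\mathcal B$ and $\mathcal A$ acts through $\mathcal C\otimes\mathcal B$, for a nuclear algebra $\mathcal C$ irreducible on $\mathcal H$. We keep the requirement on the functor and omit $\mathcal C$.
\end{remark}

Recall that QWEP means being a quotient of a $C^*$-algebra with the weak expectation property. Nuclear algebras are exact and QWEP.

\begin{proposition}\label{cons}
Let $\mathcal A$ be $*$-wild. Then every properly infinite von Neumann algebra with separable predual is isomorphic to $\pi(\mathcal A)''$ for some representation $\pi$. Moreover, $\mathcal A$ is neither exact nor QWEP.
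\end{proposition}
\begin{proof}
Such an algebra $N$ is generated by two unitaries \cite{Wog}, so $N=\kappa(\mathcal B)''$. Put $\mathcal M=\pi_\kappa(\mathcal A)''$. By (\ref{full}), the projection $f$ onto $\xi_0\otimes\mathcal K$ lies in $\mathcal M$, it has central support $1$, and $f\mathcal Mf\simeq N$. As $f$ is properly infinite, it is equivalent to $1$. Hence $\mathcal M\simeq N$.

If $\mathcal A$ were exact, then $\mathcal M$ would be weakly exact. This fails for $N=L(\Lambda)\,\overline\otimes\,B(\ell^2)$ with $\Lambda$ a countable non-exact group; see \cite[Ch.~14]{BO} and \cite{Osa}. QWEP passes to weak closures of representations and to corners \cite{Kir}, and there is a separable II$_1$ factor without QWEP \cite{MIP,Kir}. So $\mathcal A$ is not QWEP.
\end{proof}

\subsection{The algebra is $*$-wild if $\nu(P)\ge2$}
Let $P^*=P\cap P^{-1}$ be the group of units. The set $\mathfrak m=P\setminus P^*$ is a two-sided ideal of $P$. Put
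\[
D=P^{-1}P\setminus(P\cup P^{-1}),\qquad I_t=\{p\in P\mid pt\in P\}\quad(t\in D).
\]
The ideals $pP$ and $qP$ are incomparable exactly when $p^{-1}q\in D$. The set $I_t$ is a non-empty left ideal, and it depends only on $tP^*$. Its \emph{components} are the classes of the equivalence relation generated by $p\sim xp$, $x\in P$. Thus $\nu(P)$ is the number of pairs $(tP^*,J)$, where $t\in D$ and $J$ is a component of $I_t$. Since $t\notin P\cup P^{-1}$,
\begin{equation}\label{nonunit}
p\in I_t\ \Longrightarrow\ p,\,pt\in\mathfrak m .
\end{equation}

Suppose that $\nu(P)\ge2$, and choose two different pairs $(t_iP^*,J_i)$, $i=1,2$. We may assume that either $t_1P^*\ne t_2P^*$, or $t_1=t_2$ and $J_1\cap J_2=\emptyset$. Put $t_0=e$ and
\[
Z=\{z\in P^*\mid t_i^{-1}zt_i\in P^*,\ J_iz=J_i,\ i=1,2\}.
\]
This is a group. If $z\in P^*$ and $t_i^{-1}zt_i\in P^*$, then right multiplication by $z$ permutes the components of $I_{t_i}$.

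The algebra $M_4(\mathcal B)$ is generated by $Y_1=\operatorname{diag}(1,2,3,4)$ and $Y_2=y+y^*$, where
\[
y=e_{12}+e_{23}+e_{34}+u_1e_{13}+u_2e_{14}.
\]
Put $X_i=\frac i5+\varepsilon Y_i$, with $\varepsilon>0$ so small that $\spec X_1$ and $\spec X_2$ are disjoint subsets of $(0,\frac12)$.

For $g\in G$ let $S(g)=\{j\in\{0,1,2\}\mid gt_j\in P\}$. Define a matrix $M(g)$ over $M_4(\mathcal B)$, indexed by $S(g)$, by
\[
M(g)_{jj}=1,\qquad M(g)_{0i}=M(g)_{i0}=X_i\ \text{ if }g\in J_i,
\]
all other entries being zero. It is positive and invertible. Let
\[
E_g=\bigoplus_{j\in S(g)}N_j,\qquad N_j=\mathcal B^4,
\]
with the inner product given by $M(g)$. For $p\in P$ we have $S(g)\subset S(pg)$. If $0,i\in S(g)$, then $g\in I_{t_i}$, and $g\in J_i$ if and only if $pg\in J_i$. So the inclusion $E_g\subset E_{pg}$ is an isometry. It is adjointable because $M(g)$ is invertible. Also $E_{gz}=E_g$ for $z\in Z$.

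Let $U$ be the $\omega$-representation of $G$ induced from an irreducible $\omega$-representation of $Z$. It acts on $\bigoplus_{gZ\in G/Z}L_{gZ}$, with $U_hL_{gZ}=L_{hgZ}$, and $Z$ acts irreducibly on $L_Z$. On the module
\[
E=\bigoplus_{gZ\in G/Z}L_{gZ}\otimes E_g
\]
put $v_p(\lambda\otimes\xi)=U_p\lambda\otimes\xi$. These are adjointable isometries satisfying the relations of $C^*(P,\omega)$.

Fix $\kappa$, and let $\mathcal M=\pi_\kappa(C^*(P,\omega))''$. We keep the letters $v_p$, $X_i$, $N_j$ for the induced objects, so that now $N_j=\mathcal K^4$.

\begin{lemma}\label{corner}
The projection $f$ onto $L_Z\otimes N_0$ belongs to $\mathcal M$, and its range is cyclic. The algebra $f\mathcal Mf$ contains $1\otimes X_1$, $1\otimes X_2$ and $U_z\otimes1$, $z\in Z$.
\end{lemma}
\begin{proof}
Let $w\in\mathcal M$ be the projection onto $\bigcap_{m\in\mathfrak m}\ker v_m^*$. The ranges of the $v_m$ span the sum of those $L_{gZ}\otimes N_j$ for which $gt_j\in\mathfrak m$. By (\ref{nonunit}), a summand with $gt_j\in P^*$ is orthogonal to all other summands. Hence the range of $w$ is the orthogonal sum of the spaces
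\[
W(g,j)=L_{gZ}\otimes N_j,\qquad gt_j\in P^*.
\]
Choose $p_i\in J_i$ and put
\[
R_i=w\,v_{p_it_i}^*v_{p_i}\,w\in\mathcal M,\qquad i=1,2.
\]
The only possibly non-zero blocks of $R_i$ go from $W(g,j)$ to $W(t_i^{-1}g,j')$. Such a block is a unitary tensored with $M(p_ig)_{j'j}$. Here $j'\ne j$, since $t_i\notin P^*$.

If $t_1P^*\ne t_2P^*$, then for each $g$ there is at most one $j$ with $gt_j\in P^*$. If $t_1=t_2$, then both $j=1$ and $j=2$ may occur, but $p_ig$ lies in at most one of $J_1,J_2$. In either case, each row and each column of $R_i$ has at most one non-zero block. Therefore $|R_i|$ preserves every $W(g,j)$ and acts on it as $0$, $1\otimes X_1$ or $1\otimes X_2$. The value $1\otimes X_l$ occurs only for $j\in\{0,l\}$.

Let $f_i$ be the spectral projection of $|R_i|$ for the set $\spec X_i$. The range of $f_1f_2$ is the sum of the spaces $W(g,0)$ with
\[
g\in P^*,\qquad t_i^{-1}gt_i\in P^*,\qquad p_ig\in J_i\quad(i=1,2).
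\]
These conditions mean that $g\in Z$. So $f=f_1f_2$, $|R_i|f=1\otimes X_i$ and $v_zf=U_z\otimes1$.

Finally, $R_if$ has range $W(t_i^{-1},i)$, because $X_i$ is invertible. For $j\in S(g)$ we have $L_{gZ}\otimes N_j=v_{gt_j}W(t_j^{-1},j)$. This proves cyclicity.
\end{proof}

\begin{proposition}\label{wildP}
If $\nu(P)\ge2$, then $C^*(P,\omega)$ is $*$-wild.
\end{proposition}
\begin{proof}
Let $T\in\mathcal M'$. By Lemma \ref{corner}, $T$ preserves $L_Z\otimes\mathcal K^4$ and commutes there with $B(L_Z)\otimes M_4(\kappa(\mathcal B))$. So it coincides on this space with $1\otimes T_0$ for some $T_0\in\kappa(\mathcal B)'$. The operator $T-1\otimes T_0$ belongs to $\mathcal M'$ and vanishes on a cyclic subspace. Hence it is zero.
\end{proof}

\subsection{The case $\nu(P)\le1$}
The formula $v_p\mapsto v_p\otimes p$ defines a coaction of $G$ on $C^*(P,\omega)$. Its fixed point algebra $\mathcal A_e$ is the closed span of the words of degree $e$, where $v_p$ has degree $p$ and $v_p^*$ has degree $p^{-1}$.

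\begin{lemma}\label{core}
If $\nu(P)\le1$, then $\mathcal A_e$ is nuclear.
\end{lemma}
\begin{proof}
We treat $\nu(P)=1$. For $\nu(P)=0$ the proof is the same, with $Q=P^*$ and with $c$, $h$ omitted. We write $\doteq$ for equality up to a scalar of modulus one.

By assumption $D=tP^*$, and $I_t$ has one component. The set $D$ is symmetric and invariant under multiplication by $P^*$ on both sides. So $Q=P^*\cup D$ is a group in which $P^*$ has index two. For $m\in\mathfrak m$ we have $tm\in P^{-1}P$. This element is not in $P^{-1}$, since $t^{-1}\notin P$, and not in $D$, since $m\notin P^*$. Hence $Q\mathfrak m=\mathfrak m$.

The element $v_p^*v_{pt}$, $p\in I_t$, changes only by a scalar when $p$ is replaced by $xp$. So all these elements agree up to scalars with one contraction $c$. For $u\in P^*$ we have $pu^{-1}\in I_t$, and also $pt\in I_t$. This gives
\begin{equation}\label{crel}
v_uc\doteq cv_{t^{-1}ut},\qquad c^*\doteq cv_{t^{-2}},\qquad cv_m\doteq v_{tm}\quad(m\in\mathfrak m).
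\end{equation}
In particular $c^*c\doteq cc^*$, and by positivity $c$ is normal. Put $h=c^*c$. By (\ref{crel}), $h$ commutes with all $v_u$, $c^2\doteq hv_{t^2}$ and $hv_m\doteq v_m$.

Every product $v_q^*v_p$ is, up to a scalar, of the form $v_x$, $v_x^*$ or $cv_u$. The relations above now show that the elements $v_ph^kv_q^*$ and $v_ph^kcv_q^*$, $k\ge0$, span a dense $*$-subalgebra. So $\mathcal A_e$ is the closed span of
\begin{equation}\label{deg0}
v_ph^kv_p^*\quad(p\in P),\qquad v_ph^kcv_{pt}^*\quad(p\in I_t).
\end{equation}
Up to scalars these elements depend only on $k$ and $pP^*$.

Call $\ell=pQ\cap P$ the \emph{level} of $p$. Let $B_\ell$ be the closed span of the elements (\ref{deg0}) with $p\in\ell$. If $p\notin I_t$, then $B_\ell=v_pC^*(1,h)v_p^*$ is commutative. If $p\in I_t$, then $B_\ell$ is the $C^*$-algebra generated by the two projections $v_pv_p^*$ and $v_{pt}v_{pt}^*$, and so it is of type I \cite{Hal}.

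The set $p\mathfrak m$ depends only on the level of $p$. If $p$ and $p'$ have different levels, then one of them, say $p'$, lies in $p\mathfrak m$, and $p'\mathfrak m\subsetneq p\mathfrak m$. In this case write $\ell<\ell'$ for their levels. This is a total order. By (\ref{crel}), each element (\ref{deg0}) of level $\ell$ multiplies $v_{p'}$ by a scalar when $p'\in\ell'>\ell$. Thus $B_\ell B_{\ell'}\subset B_{\ell'}$.

Let $\ell_1<\dots<\ell_n$. By induction, $B_{\ell_1}+\dots+B_{\ell_n}$ is a $C^*$-algebra containing $B_{\ell_2}+\dots+B_{\ell_n}$ as an ideal, and the quotient is a quotient of $B_{\ell_1}$. So these algebras are nuclear. They form a directed family with dense union in $\mathcal A_e$.
\end{proof}

\begin{theorem}\label{T1}
The algebra $C^*(P,\omega)$ is nuclear if and only if $\nu(P)\le1$ and $G$ is amenable. For amenable $G$ the following are equivalent: $\nu(P)\le1$; the algebra is nuclear; it is exact; it is QWEP; it is not $*$-wild.
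\end{theorem}
\begin{proof}
A $C^*$-algebra with a coaction of a discrete amenable group is nuclear if its fixed point algebra is nuclear \cite[Cor.~2.17]{Qui}. So Lemma \ref{core} gives sufficiency.

Suppose that $C^*(P,\omega)$ is nuclear. Then $\nu(P)\le1$ by Propositions \ref{cons} and \ref{wildP}. Since $P$ generates $G$, the regular $\omega$-representation of $G$ generates an injective von Neumann algebra. A hypertrace for it restricts to an invariant mean on $\ell^\infty(G)$. The last statement follows from the first one and the same two propositions.
\end{proof}

\begin{remark}
If $G$ is torsion-free and $P^*=\{e\}$, then $\nu(P)=1$ is impossible, since it forces $t^2=e$. In this case $C^*(P,\omega)$ is $*$-wild unless $P$ is totally ordered by left divisibility. This covers all twists of $\mathbb N^n$, $n\ge2$, and all numerical semigroups other than $\mathbb N$. The value $\nu=1$ occurs for
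\[
P=\{0\}\cup(\mathbb N_{>0}\times\mathbb Z/2)\subset\mathbb Z\times\mathbb Z/2 .
\]
So two commuting isometries with equal squares generate a nuclear algebra, although their range projections need not commute.
\end{remark}

\section{The $C^*$-algebra $C(X)\rtimes\Gamma$}
From now on $\Gamma$ is a countable group acting on a compact metrizable space $X$, $R$ is the orbit equivalence relation, and $\mathcal A=C(X)\rtimes\Gamma$ is the full crossed product. A \emph{forest} is an acyclic Borel graph on $X$ whose edges lie in $R$. For quasi-invariance, ergodicity and hyperfiniteness we refer to \cite{KM}.

\subsection{Representations attached to a forest}\label{S21}
We will induce representations from a forest. In order that different cosets do not interfere, we twist by a generic cocycle.

Let $S_0$ be a nonsingular ergodic hyperfinite relation on a non-atomic standard probability space $(Y,\mu_0)$. Let $\Psi$ be a countable family of nonsingular partial Borel bijections of $Y$ such that $(x,\psi x)\notin S_0$ for all $x\in\dom\psi$. Put
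\[
S_\psi=\{(x,x')\in S_0\mid x,x'\in\dom\psi,\ (\psi x,\psi x')\in S_0\}.
\]
A \emph{$\psi$-atom} is a non-null $S_\psi$-invariant subset of $\dom\psi$ on which $S_\psi$ is ergodic. Up to null sets there are countably many of them. For a cocycle $\chi\colon S_0\to\mathbb T$ define a cocycle on $S_\psi$ by
\[
\chi^\psi(x,x')=\chi(x,x')\,\overline{\chi(\psi x,\psi x')}.
\]
Coboundaries are written $\partial f(x,x')=\overline{f(x)}f(x')$, where $f$ is $\mathbb T$-valued.

\begin{lemma}\label{generic}
There is a cocycle $\chi$ such that $\chi^\psi$ is not a coboundary on $S_\psi|_U$, for any $\psi\in\Psi$ and any $\psi$-atom $U$.
\end{lemma}
\begin{proof}
The cocycles form a Polish group $Z^1$ under convergence in measure. Fix $\psi$ and $U$. The pairs $(\chi,f)$ with $\chi^\psi=\partial f$ on $S_\psi|_U$ form a closed subgroup of $Z^1\times L^0(U,\mathbb T)$. By Baire's theorem it suffices to show that its projection to $Z^1$ is meager. Suppose that it is not. Then the projection is an open map, by Pettis' theorem and the open mapping theorem for Polish groups.

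Write $S_0$ as an increasing union of finite Borel relations $F_n$. We claim that there are $F_n$-invariant functions $g_n\colon Y\to\mathbb T$ with
\begin{equation}\label{small}
\Bigl|\int_Ug_n\,\overline{g_n\circ\psi}\,d\mu_0\Bigr|\le\tfrac12\mu_0(U).
\end{equation}
Take a finite partition $(Y_a)$ of $Y$ into $F_n$-invariant sets, and put
\[
m_{ab}=\mu_0\{x\in U\cap Y_a\mid \psi x\in Y_b\}.
\]
The quotient $Y/F_n$ is standard and non-atomic, and $x$, $\psi x$ have different images in it. So we can make $\sum_am_{aa}$ and $\max m_{ab}$ as small as we wish. Let $g_n$ take independent uniformly distributed values on the $Y_a$. The mean square of the integral in (\ref{small}) is
\[
\Bigl(\sum_am_{aa}\Bigr)^2+\sum_{a\ne b}m_{ab}^2,
\]
and the claim follows.

Now $\partial g_n\to1$ in $Z^1$. By openness, $(\partial g_n)^\psi=\partial f_n$ for large $n$, with $f_n\to1$ in measure. By ergodicity on $U$, $f_n$ is a constant multiple of $g_n\overline{g_n\circ\psi}$. This contradicts (\ref{small}).
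\end{proof}

\begin{theorem}\label{T2}
Let $\mathcal T$ be a forest with connectedness relation $S$. Suppose that there is an $S$-quasi-invariant ergodic probability measure $\mu_0$ for which $S$ is not hyperfinite. Then $C(X)\rtimes\Gamma$ is $*$-wild.
\end{theorem}
\begin{proof}
\emph{The construction.} The measure $\mu_0$ is non-atomic, since otherwise it would be carried by one class. Let $\mu$ be a convex combination, with positive weights, of all translates $\gamma\mu_0$. There is an $S$-invariant $\mu_0$-conull Borel set $Y$ on which $\mu$ and $\mu_0$ are equivalent. It meets $\mu$-almost every orbit.

By \cite{Tse}, every locally countable Borel graph with a quasi-invariant ergodic probability measure has an ergodic hyperfinite Borel subgraph. Let $\mathcal T_0\subset\mathcal T$ be one, and let $S_0$ be its connectedness relation. The remaining edges form a non-null set. So there are partial Borel bijections $\varphi_1,\varphi_2$ of $Y$, with non-null domains, whose graphs consist of edges of $\mathcal T\setminus\mathcal T_0$, no edge being used twice. We discard all other edges of $\mathcal T\setminus\mathcal T_0$.

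Cover $R|_Y\setminus S_0$ by the graphs of a countable family $\Psi$, and take $\chi$ from Lemma \ref{generic}. Define a kernel $k\colon R|_Y\to\mathcal B$ as follows. On $S_0$ put $k=\chi$. Put
\[
k(\varphi_iy,y)=\tfrac12u_i,\qquad k(y,\varphi_iy)=\tfrac12u_i^*.
\]
Extend $k$ multiplicatively along the simple paths of the forest, and by zero between different trees.

Contracting the $S_0$-classes gives a new forest; let $d$ be the distance in it. On each tree we have $k(y,z)=2^{-d(y,z)}b(y)^*b(z)$, where $b(y)$ is the product of the unitary parts of $k$ along the path from a chosen root to $y$. The kernel $2^{-d}$ is positive definite on a tree \cite{Haa}. Hence so is $k$.

Given $\kappa$ and $x\in X$, let $H_x$ be the Hilbert space spanned by the ranges of isometries $V_y\colon\mathcal K\to H_x$, $y\in\Gamma x\cap Y$, subject to
\[
V_y^*V_z=\kappa(k(y,z)).
\]
This is a measurable field, and $H_{\gamma x}=H_x$. Let $\pi$ be the representation of $\mathcal A$ on $\int^\oplus H_x\,d\mu(x)$ in which $C(X)$ acts by multiplication, and $\Gamma$ acts by translation with the Radon--Nikodym factor. The isometry
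\[
V\xi=\bigl(x\mapsto(d\mu_0/d\mu)^{1/2}(x)\,V_x\xi\bigr)
\]
has cyclic range. For $a\in C(X)$ and $\gamma\in\Gamma$, the operator $V^*\pi(a\gamma)V$ is the image under $\kappa$ of the integral of $k(x,\gamma^{-1}x)$ against a scalar integrable function which does not depend on $\kappa$. So $V^*\pi(\cdot)V=\kappa\circ\beta$ for one unital completely positive map $\beta\colon\mathcal A\to\mathcal B$.

Let $E$ be the Stinespring module of $\beta$. Then $\pi=\pi_\kappa$. For $T_0\in\kappa(\mathcal B)'$, the operator $1\otimes T_0$ acts by $V_y\xi\mapsto V_yT_0\xi$.

\emph{The commutant.} An element of $\pi(\mathcal A)'$ is a bounded measurable field $(T_x)$ which is constant along orbits. For an $S_0$-class $C\subset\Gamma x\cap Y$, let $\Pi_C$ be the projection of $H_x$ onto $V_y\mathcal K$, $y\in C$. Write $[x]$ for the $S_0$-class of $x$. Fix $\xi\in\mathcal K$ and put
\[
\eta_x=(1-\Pi_{[x]})T_xV_x\xi,\qquad x\in Y.
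\]
For $(x,x')\in S_0$ we have $V_{x'}=\chi(x,x')V_x$, and so $\eta_{x'}=\chi(x,x')\eta_x$. We show that $\eta=0$.

Otherwise, by ergodicity, $m=\sup_C\|\Pi_C\eta_x\|$ is a positive constant. We claim that the non-empty set
\[
F_x=\{C\mid\|\Pi_C\eta_x\|>\tfrac34m\}
\]
is finite. Approximate $\eta_x$ within $m/8$ by a vector $\eta'$ in the span of the ranges of $\Pi_C$, $C\in\Phi$. Here $\Phi$ is a finite set of classes, and we may assume that it meets each tree of the contracted forest in a connected set. Let $C\notin\Phi$. If the tree of $C$ misses $\Phi$, then $\Pi_C\eta'=0$. Otherwise let $C_0$ be the vertex of $\Phi$ nearest to $C$. Multiplicativity of $k$ gives $\Pi_C\eta'=\Pi_C\Pi_{C_0}\eta'$ and $\|\Pi_C\Pi_{C_0}\|\le\frac12$. In both cases
\[
\|\Pi_C\eta_x\|\le\tfrac m8+\tfrac12\bigl(m+\tfrac m8\bigr)<\tfrac34m .
\]
So $F_x\subset\Phi$.

The set $F_x$ depends only on $[x]$, it has constant cardinality $n$, and it does not contain $[x]$. Hence for some $\psi\in\Psi$ the $S_\psi$-invariant set
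\[
U'=\{x\in\dom\psi\mid[\psi x]\in F_x\}
\]
is non-null. Each $S_0$-class contains at most $n$ classes of $S_\psi|_{U'}$, and each non-null set meets almost every $S_0$-class. Therefore $U'$ is a union of at most $n$ $\psi$-atoms. Let $U$ be one of them.

The function $\zeta(x)=V_{\psi x}^*\eta_x$ does not vanish on $U$, and it satisfies
\[
\zeta(x')=\chi^\psi(x,x')\,\zeta(x),\qquad(x,x')\in S_\psi.
\]
Some coordinate of $\zeta$ is non-zero, and its modulus is constant on $U$. So $\chi^\psi$ is a coboundary on $U$, against the choice of $\chi$.

We have shown that $T_xV_x=V_xT_0(x)$ for some operators $T_0(x)$ on $\mathcal K$. The function $T_0$ is $S_0$-invariant, hence constant. The same argument applies to the adjoint field, with $T_0^*$ in place of $T_0$. So for $y,z$ in almost every orbit,
\[
V_y^*V_zT_0=V_y^*T_yV_z=T_0V_y^*V_z .
\]
Taking for $(y,z)$ the edges given by $\varphi_1,\varphi_2$, in both directions, we get $T_0\in\kappa(\mathcal B)'$. Finally $T=1\otimes T_0$, because the ranges of the $V_y$ span the fibres.
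\end{proof}

\subsection{Actions of hyperbolic groups}\label{S22}
Let $\rho\colon\Gamma\to H$ be a homomorphism into a word-hyperbolic group. We denote by $\overline H=H\cup\partial H$ the Gromov compactification, by $|g|$ the word length, and by $(g|h)$ the Gromov product at $e$.

Let $\mu$ be an ergodic quasi-invariant probability measure on $X$, and define $\delta$ by $\mu(\gamma U)=\int_U\delta(\gamma,x)\,d\mu(x)$. In the next two lemmas we assume that
\begin{equation}\label{nomap}
\text{there is no equivariant measurable map }X\to\Prob(\overline H).
\end{equation}
Invariant null sets are discarded without mention.

\begin{lemma}\label{walk}
There are probability measures $q_j(x,\cdot)$ on $\Gamma$, $j\ge1$, Borel in $x$, with the following properties.
\begin{itemize}
\item[\rm(i)] $q_j(x,\gamma)=\delta(\gamma,x)\,q_j(\gamma x,\gamma^{-1})$, and $q_j(x,\gamma)=0$ unless $\frac12<\delta(\gamma,x)<2$.
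\item[\rm(ii)] For almost every $x$, the distribution of $\rho(\gamma)^{-1}$ under $q_j(x,\cdot)$ converges weakly to a non-atomic measure on $\overline H$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the Maharam action
\[
\gamma(x,s)=(\gamma x,s/\delta(\gamma,x))
\]
on $X\times(0,\infty)$. It preserves $\mu\times ds$ and commutes with dilations of $s$.

No invariant non-null set $W\subset X\times(0,\infty)$ has an equivariant map to $\Prob(\overline H)$. Indeed, by ergodicity the rational dilates of $W$ cover almost everything, so we would get an equivariant map on the whole space. Its averages over $s\in[1/n,n]$ with respect to $ds/s$ are asymptotically equivariant maps on $X$. A weak$^*$ cluster point of them would contradict (\ref{nomap}).

Let $\widetilde Y=X\times[1,2)$. Fix a symmetric probability measure $(a_\gamma)$ of full support on $\Gamma$. For $y\in\widetilde Y$ and $\gamma\ne e$ put $p(y,\gamma)=a_\gamma$ if $\gamma y\in\widetilde Y$, and $p(y,\gamma)=0$ otherwise. Give the remaining mass to $e$. This defines a reversible Markov chain on $\widetilde Y$.

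Let $p_n(y,\cdot)$ be the distribution of the product $\gamma_n\cdots\gamma_1$ of the first $n$ steps. The measures $p_n(y,\gamma)\,dy$ are invariant under $(y,\gamma)\mapsto(\gamma y,\gamma^{-1})$. The distributions $\sigma^n_y$ of $\rho(\gamma)^{-1}$ under $p_n(y,\cdot)$ satisfy
\[
\sigma^{n+1}_y=\sum_\gamma p(y,\gamma)\,\rho(\gamma)^{-1}\sigma^n_{\gamma y}.
\]
Embed $\Prob(\overline H)$ affinely and continuously in $\ell^2$. Let $\sigma$ be a weak cluster point of the Ces\`aro means of $\sigma^n$ in $L^2(\widetilde Y,\ell^2)$. Then
\begin{equation}\label{stat}
\sigma_y=\sum_\gamma p(y,\gamma)\,\rho(\gamma)^{-1}\sigma_{\gamma y}.
\end{equation}
By Mazur's theorem there are convex combinations $p^{(j)}$ of the $p_n$ whose distributions converge to $\sigma_y$ for almost every $y$.

Let $b(y)$ be the largest mass of a point for $\sigma_y$. By (\ref{stat}), $b$ is subharmonic. The chain is reversible with respect to a finite measure, so $b$ is harmonic, and then $b(\gamma y)=b(y)$ whenever $y,\gamma y\in\widetilde Y$. On the set $\{b>0\}$, formula (\ref{stat}) now shows that $\rho(\gamma)$ carries the finite set of heaviest atoms of $\sigma_y$ onto that of $\sigma_{\gamma y}$. The uniform measures on these sets extend to an equivariant map on the saturation of $\{b>0\}$. Hence $b=0$ almost everywhere.

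It remains to put $q_j(x,\gamma)=\int_1^2p^{(j)}((x,s),\gamma)\,ds$. The limit in (ii) is $\int_1^2\sigma_{(x,s)}\,ds$.
\end{proof}

We use the following standard property of hyperbolic groups, see \cite[Ch.~5]{GH}. For every $r$ there is $l>r$ such that, if
\[
|h_{i-1}^{-1}h_i|\ge l\quad\text{and}\quad(h_i^{-1}h_{i-1}\,|\,h_i^{-1}h_{i+1})\le r\quad\text{for all }i,
\]
then $|h_0^{-1}h_n|\ge n$.

\begin{lemma}\label{forest}
Suppose in addition that $\rho(\Gamma_x)$ is finite for almost every $x$, where $\Gamma_x$ is the stabilizer. Then there are a forest and a measure satisfying the hypotheses of Theorem \ref{T2}.
\end{lemma}
\begin{proof}
An \emph{arrow} at $x$ is a pair $\alpha=(x,\gamma)$. Its reverse is $\bar\alpha=(\gamma x,\gamma^{-1})$, and its label is $g_\alpha=\rho(\gamma)^{-1}$. For a Borel set $\mathcal E$ of arrows let $M(\mathcal E)$ be the $\mu$-integral of the number of arrows of $\mathcal E$ at $x$. If $\frac12<\delta<2$ on $\mathcal E$, then
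\begin{equation}\label{mtp}
M(\overline{\mathcal E})\le2M(\mathcal E).
\end{equation}

Put $\varepsilon=10^{-3}$. The closures in $\overline H\times\overline H$ of the sets $\{(g,h)\mid(g|h)>r\}$ decrease to the diagonal of $\partial H$ as $r\to\infty$. By Lemma \ref{walk}(ii), we can therefore fix $r$ such that, for all large $j$,
\begin{equation}\label{pairs}
\int\sum_{\substack{\alpha,\alpha'\text{ at }x\\(g_\alpha|g_{\alpha'})>r}}q_j(\alpha)\,q_j(\alpha')\,d\mu(x)<\varepsilon.
\end{equation}
Take the corresponding $l$. Call $(x,\gamma)$ \emph{long} if its label has length at least $l$ and $\gamma x\ne x$. The labels of the other arrows at $x$ form a finite set. So we can fix $q=q_j$ satisfying (\ref{pairs}) such that the long arrows have mean $q$-mass greater than $1-\varepsilon$.

Put
\[
\theta(\alpha)=10\min\bigl(q(\alpha),q(\bar\alpha)\bigr)
\]
if $\alpha$ is long and this number is at most $1$, and $\theta(\alpha)=0$ otherwise. Then $\theta(\alpha)=\theta(\bar\alpha)$. By the diagonal terms of (\ref{pairs}), the long arrows with $q(\alpha)>\frac1{10}$ have mean $q$-mass at most $10\varepsilon$. Together with Lemma \ref{walk}(i) this gives
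\[
\int\sum_{\alpha\text{ at }x}\theta(\alpha)\,d\mu(x)\ge5(1-11\varepsilon).
\]

Regard the pairs $\{\alpha,\bar\alpha\}$ of long arrows as edges. Partition them into countably many Borel classes, so that different edges with a common endpoint lie in different classes. For this one can use the families $\{(x,\gamma)\mid x\in O\}$, where $O$ is a basic open set with $O\cap\gamma O=\emptyset$. Attach to the classes independent random numbers, uniform in $[0,1]$. Select an edge if the number of its class is less than $\theta(\alpha)$.

Two different selected arrows at the same point are \emph{in conflict} if their labels have Gromov product greater than $r$. Different arrows at one point are selected independently. So, by (\ref{pairs}), the set of arrows in conflict has expected $M$-measure at most $100\varepsilon$. Delete these arrows and their reverses. By (\ref{mtp}), what remains has expected $M$-measure at least
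\[
5(1-11\varepsilon)-300\varepsilon>3 .
\]
Fix an outcome for which the remaining Borel graph $\mathcal T$ has mean degree greater than $3$.

This graph has no cycles, and in particular no multiple edges. Indeed, suppose that a cycle starts at $x$ and has steps $\gamma_1,\dots,\gamma_n$. Repeat it periodically and put $h_i=\rho(\gamma_i\cdots\gamma_1)^{-1}$. The elements $h_i^{-1}h_{i-1}$ and $h_i^{-1}h_{i+1}$ are the labels of two different arrows of $\mathcal T$ at one point. By the choice of $l$, we get $|h_n^k|\ge kn$ for all $k$. But $h_n$ belongs to the finite group $\rho(\Gamma_x)$.

Let $S$ be the connectedness relation of $\mathcal T$. Decompose $\mu$ into $S$-ergodic quasi-invariant measures with the same Radon--Nikodym cocycle on $S$, see \cite{GS}. For one of them, $\mu_0$, the mean degree is greater than $3$, and (\ref{mtp}) holds for arrows of $\mathcal T$.

Suppose that $S$ is hyperfinite for $\mu_0$. Then $\mathcal T$ is an increasing union of Borel graphs with finite components. Orient each finite component towards a root, chosen in a Borel way. The out-degree is at most $1$, so by (\ref{mtp}) the mean in-degree is at most $2$. Thus each of these graphs has mean degree at most $3$, and then so does $\mathcal T$. This is a contradiction.
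\end{proof}

Large stabilizers are handled by Mackey's irreducibility argument.

\begin{lemma}\label{stab}
If $H_0=\rho(\Gamma_x)$ is non-amenable for some $x\in X$, then $\mathcal A$ is $*$-wild.
\end{lemma}
\begin{proof}
The group $H_0$ is a non-elementary subgroup of a hyperbolic group, so it is acylindrically hyperbolic \cite{Osi}. By \cite[Thm.~6.14 and Prop.~4.33]{DGO}, it contains a subgroup $L\simeq\mathcal F_3\times K$, with $K$ finite, such that $L\cap hLh^{-1}$ is finite for all $h\in H_0\setminus L$.

Let $\Lambda\subset\Gamma_x$ be the preimage of $L$, and let $s\in\Lambda$ be a lift of the third free generator. Map $\Lambda$ onto $\mathcal F_2$ by killing this generator and $K$. Inducing from $\Lambda$ gives an action of $\mathcal A$ on $E=\ell^2(\Gamma/\Lambda)\otimes\mathcal B$, where $C(X)$ acts on the coset $\gamma\Lambda$ by evaluation at $\gamma x$.

The algebra $\pi_\kappa(C(X))''$ contains the projection onto $\ell^2(\Gamma_x/\Lambda)\otimes\mathcal K$. All orbits of $s$ on $\Gamma_x/\Lambda=H_0/L$, except the base point, are infinite. So the $s$-fixed vectors in this subspace form exactly the base fibre $\mathcal K$. Hence the projection onto $\mathcal K$ lies in $\pi_\kappa(\mathcal A)''$. This fibre is cyclic, and $\Lambda$ generates $\kappa(\mathcal B)''$ on it. Now (\ref{full}) follows as in Proposition \ref{wildP}.
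\end{proof}

We can now prove the dichotomy.

\begin{theorem}\label{T3}
Let $\Gamma$ be a countable group having homomorphisms $\rho_i\colon\Gamma\to H_i$, $i=1,\dots,n$, into hyperbolic groups, such that $\bigcap_i\ker\rho_i$ is amenable. Then for every action of $\Gamma$ on a compact metrizable space $X$, the algebra $C(X)\rtimes\Gamma$ is either nuclear or $*$-wild.
\end{theorem}
\begin{proof}
By Lemma \ref{stab}, we may assume that all groups $\rho_i(\Gamma_x)$ are amenable. Then they are finite or two-ended.

Suppose that $\mathcal A$ is not nuclear. Being separable, it has a factor representation $\pi$ such that $\pi(\mathcal A)''$ is not injective. The scalar spectral measure $\mu$ of $\pi|_{C(X)}$ is quasi-invariant and ergodic.

The action of $\Gamma$ on $\Omega=\prod_i\overline{H}_i$ is topologically amenable, and so is its action on $\Prob(\Omega)$; see \cite[\S\S5.1--5.3]{BO}. Suppose that for every $i$ there is an equivariant measurable map $X\to\Prob(\overline H_i)$. Taking product measures, we get an equivariant map $X\to\Prob(\Omega)$. Using it, $\pi$ extends to the nuclear algebra
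\[
C(X\times\Prob(\Omega))\rtimes\Gamma .
\]
The new functions are represented in $L^\infty(X,\mu)\subset\pi(\mathcal A)''$, so the weak closure does not change. Then $\pi(\mathcal A)''$ is injective, a contradiction.

Hence (\ref{nomap}) holds for some $\rho=\rho_i$. If $\rho(\Gamma_x)$ were two-ended on a non-null set, this set would be conull, and the uniform measure on the two limit points of $\rho(\Gamma_x)$ would violate (\ref{nomap}). So $\rho(\Gamma_x)$ is finite almost everywhere. Now apply Lemma \ref{forest} and Theorem \ref{T2}.
\end{proof}

\begin{corollary}
For $\Gamma$ as in Theorem \ref{T3}, the following are equivalent: the action on $X$ is amenable; $C(X)\rtimes\Gamma$ is nuclear; it is exact; it is QWEP; some properly infinite von Neumann algebra with separable predual is not generated by any of its representations.
\end{corollary}
\begin{proof}
The first two conditions are equivalent by \cite[\S\S4.3--4.4]{BO}. A nuclear algebra satisfies the other three. Each of these excludes $*$-wildness by Proposition \ref{cons}, and so implies nuclearity by Theorem \ref{T3}.
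\end{proof}

\begin{corollary}
If $G$ is as in Theorem \ref{T3}, then for every monoid $P$ generating $G$ the algebra $C^*(P,1)$ is either nuclear or $*$-wild.
\end{corollary}
\begin{proof}
For amenable $G$ this is Theorem \ref{T1}. Otherwise $C^*(P,1)$ has the quotient $C^*(G)$, which is $*$-wild by Theorem \ref{T3} with $X$ a point.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} M.A. Aukhadiev, V.H. Tepoyan, Isometric representations of totally ordered semigroups, arXiv:1203.5490.
\bibitem{Bow} L. Bowen, Equivalence relations that act on bundles of hyperbolic spaces, arXiv:1506.02727.
\bibitem{BO} N.P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.
\bibitem{CTT} R. Chen, G. Terlov, A. Tserunyan, Nonamenable subforests of multi-ended quasi-pmp graphs, arXiv:2211.07908.
\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, Mem. Amer. Math. Soc. 245 (2017), no. 1156.
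\bibitem{Dro} Yu.A. Drozd, Tame and wild matrix problems, Lecture Notes in Math. 832 (1980), 242--258.
\bibitem{Fur} H. Furstenberg, Noncommuting random products, Trans. Amer. Math. Soc. 108 (1963), 377--428.
\bibitem{GH} \'E. Ghys, P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.
\bibitem{GS} G. Greschonig, K. Schmidt, Ergodic decomposition of quasi-invariant probability measures, Colloq. Math. 84/85 (2000), 495--514.
\bibitem{Haa} U. Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, Invent. Math. 50 (1979), 279--293.
\bibitem{Hal} P.R. Halmos, Two subspaces, Trans. Amer. Math. Soc. 144 (1969), 381--389.
\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen, MIP$^*$=RE, arXiv:2001.04383.
\bibitem{JPS} P.E.T. J{\o}rgensen, D.P. Proskurin, Yu.S. Samo\u\i{}lenko, On $C^*$-algebras generated by pairs of $q$-commuting isometries, arXiv:math/0311115.
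\bibitem{KM} A.S. Kechris, B.D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.
\bibitem{Kir} E. Kirchberg, On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras, Invent. Math. 112 (1993), 449--489.
\bibitem{Kuz} A. Kuzmin, CCR and CAR algebras are connected via a path of Cuntz--Toeplitz algebras, arXiv:2203.10058.
\bibitem{LS} M. Laca, C.F. Sehnem, Toeplitz algebras of semigroups, arXiv:2101.06822.
\bibitem{Mat} M. Matsumura, A characterization of amenability of group actions on $C^*$-algebras, J. Operator Theory 72 (2014), 41--47.
\bibitem{Mur1} G.J. Murphy, Ordered groups and Toeplitz algebras, J. Operator Theory 18 (1987), 303--326.
\bibitem{Mur2} G.J. Murphy, $C^*$-algebras generated by commuting isometries, Rocky Mountain J. Math. 26 (1996), 237--267.
\bibitem{Osa} D. Osajda, Small cancellation labellings of some infinite graphs and applications, Acta Math. 225 (2020), 159--191.
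\bibitem{Osi} D. Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc. 368 (2016), 851--888.
\bibitem{OS} V. Ostrovskyi, Yu. Samo\u\i{}lenko, \emph{Introduction to the theory of representations of finitely presented $*$-algebras. I}, Rev. Math. Math. Phys. 11, Harwood, 1999.
\bibitem{Qui} J.C. Quigg, Discrete $C^*$-coactions and $C^*$-algebraic bundles, J. Austral. Math. Soc. Ser. A 60 (1996), 204--221.
\bibitem{RV} I. Raeburn, S.T. Vittadello, The isometric representation theory of a perforated semigroup, J. Operator Theory 62 (2009), 357--370.
\bibitem{Tho} S. Thomas, A descriptive view of unitary group representations, J. Eur. Math. Soc. 17 (2015), 1761--1787.
\bibitem{Tse} A. Tserunyan, Pointwise ergodic theorem for locally countable quasi-pmp graphs, J. Mod. Dyn. 18 (2022), 609--655.
\bibitem{Web} M. Weber, On $C^*$-algebras generated by isometries with twisted commutation relations, arXiv:1207.3038.
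\bibitem{Wog} W. Wogen, On generators for von Neumann algebras, Bull. Amer. Math. Soc. 75 (1969), 95--99.
\end{thebibliography}
\end{document}
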